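\documentclass{amsart}
\usepackage{amssymb, amsmath, enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}

\begin{document}

\title[Regular ternary sums of polygonal numbers]{A short proof of explicit bounds for regular ternary sums of generalized polygonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by an elementary counting argument that no ternary sum of generalized $m$-gonal numbers is regular when $m>529$. The argument proves a theorem of M.~Kim, with a smaller bound in each of its six cases.
\end{abstract}

\maketitle

\section{Introduction}

A quadratic polynomial $g$ with rational coefficients {\it represents} an integer $n$ {\it over} a ring $R$ if $g(\bx)=n$ for some vector $\bx$ with entries in $R$. If no ring is named, $R=\z$ is understood. The integer $n$ is {\it locally represented} by $g$ if it is represented over $\mathbb R$ and over the $p$-adic integers $\z_p$ for every prime $p$.

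Given an integer $m\ge 3$, the {\it generalized $m$-gonal numbers} are the values of
$$
P_m(x)=\frac{(m-2)x^2-(m-4)x}{2}
$$
at the integers. All of them are nonnegative integers. A {\it ternary $m$-gonal form} is a polynomial
$$
f=a_1P_m(x_1)+a_2P_m(x_2)+a_3P_m(x_3)
$$
in which the $a_i$ are positive integers. It is {\it primitive} if $\gcd(a_1,a_2,a_3)=1$. As in \cite{K}, we call $f$ {\it regular} if every nonnegative integer that is locally represented by $f$ is represented by $f$. Some authors ask the same of negative integers, and the bounds below hold a fortiori under that stronger definition.

Finiteness theorems for primitive regular ternary $m$-gonal forms were proved by Chan and Oh \cite{CO} for $m=3$, and by Chan and Ricci \cite{CR} for each fixed $m$, in both cases with the stronger definition. Kim and Oh \cite{KO} listed the $49$ primitive regular ternary triangular forms. He and Kane \cite{HK} used character sum estimates to bound $m$ by an absolute constant, again with the stronger definition. Recently Kim \cite[Theorem 1.1]{K} showed that a regular ternary $m$-gonal form can exist only if
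\begin{equation}\label{eqkim}
m\le \begin{cases}
35&\text{if}\ \ m\equiv 1\pmod 2,\ m\equiv 2\pmod 3,\\
147&\text{if}\ \ m\equiv 1\pmod 2,\ m\not\equiv 2\pmod 3,\\
38&\text{if}\ \ m\equiv 2\pmod 4,\ m\equiv 2\pmod 3,\\
142&\text{if}\ \ m\equiv 2\pmod 4,\ m\not\equiv 2\pmod 3,\\
188&\text{if}\ \ m\equiv 0\pmod 4,\ m\equiv 2\pmod 3,\\
712&\text{if}\ \ m\equiv 0\pmod 4,\ m\not\equiv 2\pmod 3.
\end{cases}
\end{equation}
We give a short proof of the following theorem, which implies every line of \eqref{eqkim}.

\begin{thm}\label{thmmain}
Suppose that $m\ge 3$ and that some ternary $m$-gonal form is regular. Then
$$
m\le \begin{cases}
23&\text{if}\ \ m\not\equiv 0\pmod 4,\ m\equiv 2\pmod 3,\\
67&\text{if}\ \ m\not\equiv 0\pmod 4,\ m\not\equiv 2\pmod 3,\\
177&\text{if}\ \ m\equiv 0\pmod 4,\ m\equiv 2\pmod 3,\\
529&\text{if}\ \ m\equiv 0\pmod 4,\ m\not\equiv 2\pmod 3.
\end{cases}
$$
\end{thm}

We complete the square with the constants used in \cite{K}. Let $\delta$ be $4$, $2$ or $1$ according as $m$ is odd, $m\equiv 2\pmod 4$ or $m\equiv 0\pmod 4$, and consider the integers
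$$
c=\frac{\delta(m-2)}{2},\qquad d=\frac{\delta(m-4)}{4},\qquad \mu=\delta c.
$$
Here $c$ is even exactly when $4\nmid m$, and an odd prime divides $c$ exactly when it divides $m-2$. In particular $\mu$ and $c$ have the same prime divisors. Moreover
$$
c^2=\frac{\mu(m-2)}{2}\qquad\text{and}\qquad \mu P_m(x)+d^2=(cx-d)^2.
$$
Hence, if we attach to $f$ the expressions
$$
Q(\by)=a_1y_1^2+a_2y_2^2+a_3y_3^2\qquad\text{and}\qquad \beta(n)=\mu n+d^2(a_1+a_2+a_3),
$$
then
\begin{equation}\label{eqsquare}
f(\bx)=n\quad\Longleftrightarrow\quad Q(cx_1-d,\,cx_2-d,\,cx_3-d)=\beta(n).
\end{equation}
Let $\kappa$ be the largest divisor of $24$ that is prime to $c$. In the four cases of Theorem~\ref{thmmain} we have $\kappa=1,3,8,24$ respectively, so the theorem is the single inequality
$$
m\le 22\kappa+1.
$$

Section~2 contains four elementary lemmas, and Section~3 deduces the theorem from them. The idea is best seen by comparison with \cite{K}. There, Watson transformations are applied until the form locally represents most integers. Short intervals are then sieved by the remaining anisotropic primes, and most of the work goes into bounding the number of these primes. We transform the form in the opposite direction, so that each prime $p\nmid 6c$ that imposes a local condition divides \emph{two} of the coefficients. We then count over complete periods of the local conditions, where no error term arises. Such a prime multiplies our count of locally represented integers by $(p-1)/2$, but it multiplies the count of lattice points by only about $\sqrt p$. The number of these primes therefore never has to be bounded, and neither do the coefficients.

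Several ingredients come from earlier work. The substitution in Lemma~\ref{lemwatson} is a composite of the transformations of Watson \cite{W}, which were adapted to quadratic polynomials in \cite{CR}. Locally represented integers are compared with lattice points in \cite[Section 5]{CR} and in \cite{K}. We also follow \cite{K} in handling the primes $2$ and $3$ by one arithmetic progression, and in counting lattice points one coordinate at a time. Lemma~\ref{lemlocal} corresponds to \cite[Lemma 3.4]{K}. No result of these papers is used in our proofs.

\section{Preliminaries}

We write $\langle b_1,b_2,b_3\rangle$ for the quadratic form $b_1z_1^2+b_2z_2^2+b_3z_3^2$. Whenever the indices $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$. We use two standard facts about $\z_p$ (see \cite[Chapter II]{S}). The first is Hensel's lemma: a simple root modulo $p$ of a polynomial in $\z_p[x]$ lifts to a root in $\z_p$. The second is that a unit of $\z_p$ is a square if $p$ is odd and it is a square modulo $p$, or if $p=2$ and it is congruent to $1$ modulo $8$.

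\begin{lem}\label{lemlocal}
Let $f$ be a primitive ternary $m$-gonal form and let $n\ge 0$ be an integer. If $Q$ represents $\beta(n)$ over $\z_p$ for every prime $p\nmid c$, then $n$ is locally represented by $f$.
\end{lem}

\begin{proof}
Over $\mathbb R$, the polynomial $f$ vanishes at the origin and is unbounded above, so it takes the value $n$. If $p\nmid c$, then $x\mapsto cx-d$ is a bijection of $\z_p$, and we apply \eqref{eqsquare}.

Let $p\mid c$. Choose $i$ with $p\nmid a_i$ and put $v=n/a_i\in\z_p$. It suffices to solve $P_m(x)=v$ in $\z_p$, that is, to find a root of
$$
F(x)=(m-2)x^2-(m-4)x-2v.
$$
If $p$ is odd, then $F\equiv 2(x-v)\pmod p$. If $p=2$ and $m$ is odd, then $F\equiv x^2+x\pmod 2$. If $p=2$ and $m\equiv 2\pmod 4$, then $F/2\in\z_2[x]$ and $F/2\equiv x-v\pmod 2$. In each case Hensel's lemma gives a root.
\end{proof}

\begin{lem}\label{lemuniv}
Let $p$ be an odd prime and let $b_1,b_2,b_3$ be integers. Suppose that $p\nmid b_1b_2b_3$, or that $\bigl(\frac{-b_jb_k}{p}\bigr)=1$ for some $j\ne k$. Then $\langle b_1,b_2,b_3\rangle$ represents every integer $N$ over $\z_p$.
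\end{lem}

\begin{proof}
In the first case, choose $z_3\in\{0,1\}$ so that $N'=N-b_3z_3^2$ is prime to $p$. Each of $b_1z_1^2$ and $N'-b_2z_2^2$ takes $(p+1)/2$ values modulo $p$, so the congruence $b_1z_1^2+b_2z_2^2\equiv N'\pmod p$ has a solution. One of $z_1,z_2$ is then prime to $p$, and Hensel's lemma applies in that variable.

In the second case, $-b_k/b_j=s^2$ for a unit $s\in\z_p$, so
$$
b_jz_j^2+b_kz_k^2=b_j(z_j-sz_k)(z_j+sz_k).
$$
As $2s$ is a unit, we can solve $z_j-sz_k=1$ and $z_j+sz_k=N/b_j$ in $\z_p$.
\end{proof}

The next lemma carries out all the Watson transformations that we need in one substitution.

\begin{lem}\label{lemwatson}
Let $Q=\langle a_1,a_2,a_3\rangle$, where the $a_i$ are positive integers with $\gcd(a_1,a_2,a_3)=1$. There are positive integers $A,r_1,r_2,r_3$, all prime to $c$, with the following properties.
\begin{enumerate}[(i)]
\item The numbers $b_i=a_ir_i^2/A$ are integers, and $\gcd(b_1,b_2,b_3)=1$.
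\item If $\by\in\z^3$ and $A\mid Q(\by)$, then $r_i\mid y_i$ for $i=1,2,3$.
\item If a prime $p\nmid 6c$ divides at most one of $b_1,b_2,b_3$, then $\langle b_1,b_2,b_3\rangle$ represents every integer over $\z_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be the finite set of primes $p\nmid 6c$ such that, for some $i$,
\begin{equation}\label{eqT}
p\mid a_i\qquad\text{and}\qquad \Bigl(\frac{-a_ja_k}{p}\Bigr)=-1.
\end{equation}
For such a prime $p\nmid a_ja_k$, so $i$ is determined by $p$. Put $e_p=\ord_p a_i$, and define
$$
A=\prod_{p\in T}p^{e_p},\qquad r_l=\prod_{p\in T,\ p\nmid a_l}p^{\lceil e_p/2\rceil}\quad (l=1,2,3).
$$

(i) If $p\notin T$, then $\ord_p b_l=\ord_p a_l$ for every $l$. If $p\in T$ and $i$ is as in \eqref{eqT}, then
\begin{equation}\label{eqord}
\ord_p b_i=0,\qquad \ord_p b_j=\ord_p b_k=2\lceil e_p/2\rceil-e_p\in\{0,1\}.
\end{equation}
Thus at every prime the three orders are nonnegative, and one of them is zero.

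(ii) Let $p\in T$, with $i$ as in \eqref{eqT}. Since $p^{e_p}$ divides both $Q(\by)$ and $a_i$, it divides $a_jy_j^2+a_ky_k^2$. By \eqref{eqT}, this binary form has only the trivial zero modulo $p$. Hence
$$
e_p\le \ord_p(a_jy_j^2+a_ky_k^2)=2\min(\ord_p y_j,\ord_p y_k),
$$
and $p^{\lceil e_p/2\rceil}$ divides $y_j$ and $y_k$, as required.

(iii) If $p\nmid b_1b_2b_3$, use Lemma~\ref{lemuniv}. Suppose that $p\mid b_i$ and $p\nmid b_jb_k$. By \eqref{eqord}, a prime in $T$ divides none or two of $b_1,b_2,b_3$, so $p\notin T$. Therefore $p\mid a_i$ and $p\nmid a_ja_k$, and the failure of \eqref{eqT} means that $-a_ja_k$ is a nonzero square modulo $p$. So is $-b_jb_k=-a_ja_k(r_jr_k/A)^2$, and Lemma~\ref{lemuniv} applies again.
\end{proof}

For a squarefree positive integer $q$ prime to $6$, put
$$
h(q)=\prod_{p\mid q}\frac{p-1}{2},
$$
so that $h(1)=1$.

\begin{lem}\label{lemcount}
Let $q$ be a squarefree positive integer prime to $6$. Let $Y$ be a residue class modulo a positive integer $L$, and let $\alpha\in Y$ have least absolute value. Then the number of $y\in Y$ with
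$$
y^2-\alpha^2<qL^2
$$
is at most $2h(q)$ if $q\ne 5$, and at most $\frac52h(q)$ if $q=5$.
\end{lem}

\begin{proof}
Changing the signs of $Y$ and $\alpha$ if necessary, we may assume that $0\le\alpha\le L/2$. For $y=\alpha+Lw$ as in the statement,
$$
q>w^2+\frac{2\alpha}{L}\,w\ge\begin{cases}w^2&\text{if}\ w\ge 0,\\ |w|(|w|-1)&\text{if}\ w<0.\end{cases}
$$
If $q=5$, this forces $|w|\le 2$, which leaves $5=\frac52h(5)$ values.

The ratio $h(p)^2/p$ is $\frac45$ for $p=5$ and at least $\frac97$ for every prime $p\ge 7$. Since $\frac45\cdot\frac97>1$, we have $q\le h(q)^2$ whenever $q\ne5$. In that case $-h(q)\le w\le h(q)-1$, which leaves $2h(q)$ values.
\end{proof}

\section{A Proof of the Main Theorem}

Fix a primitive ternary $m$-gonal form $f$, and let $A$, $r_i$, $b_i$ be given by Lemma~\ref{lemwatson}. Let $q_i$ be the product of the primes $p\nmid 6c$ that divide both $b_j$ and $b_k$, and put $q=q_1q_2q_3$. Since $\gcd(b_1,b_2,b_3)=1$, the integer $q_i$ is prime to $b_i$, and $q_1,q_2,q_3$ are pairwise coprime. Hence $q$ is squarefree and $q_jq_k\mid b_i$, which gives
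\begin{equation}\label{eqAq}
Aq\le Ab_iq_i=a_ir_i^2q_i\qquad(i=1,2,3).
\end{equation}

As $r_i$ is prime to $c$, the set
$$
Y_i=\{y\in\z : y\equiv -d\pmod c,\ \ r_i\mid y\}
$$
is a residue class modulo $cr_i$. Let $\alpha_i=c\xi_i-d$ be an element of $Y_i$ of least absolute value, and put $n_0=f(\xi_1,\xi_2,\xi_3)$. Then $n_0$ is a nonnegative integer, and by \eqref{eqsquare},
$$
\beta(n_0)=Q(\alpha_1,\alpha_2,\alpha_3)=AN_0,\qquad\text{where}\quad N_0=\sum_{i=1}^3b_i\Bigl(\frac{\alpha_i}{r_i}\Bigr)^2\in\z.
$$
We test the regularity of $f$ on the set of nonnegative integers
$$
S=\{n_0+Au : u\in\z,\ 0\le u<11\kappa q\}.
$$
For its elements we have
\begin{equation}\label{eqbeta}
\beta(n_0+Au)=AN_u,\qquad\text{where}\quad N_u=N_0+\mu u.
\end{equation}

\begin{lem}\label{lemlower}
At least $11h(q)$ elements of $S$ are locally represented by $f$.
\end{lem}

\begin{proof}
Fix indices $s$ and $t$ with $2\nmid b_s$ and $3\nmid b_t$. Call an integer $N$ {\it good} if
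\begin{enumerate}[(a)]
\item $N\equiv b_s\pmod 8$, in case $2\nmid c$;
\item $N\equiv b_t\pmod 3$, in case $3\nmid c$;
\item $\bigl(\frac{N}{p}\bigr)=\bigl(\frac{b_i}{p}\bigr)$ for every $i$ and every prime $p\mid q_i$.
\end{enumerate}
By the Chinese remainder theorem, the good integers form exactly $h(q)$ residue classes modulo $\kappa q$. Since $\mu$ is prime to $\kappa q$, the integers $N_u$ with $0\le u<11\kappa q$ meet every class modulo $\kappa q$ exactly $11$ times. So $N_u$ is good for exactly $11h(q)$ values of $u$.

Take such a $u$ and a prime $p\nmid c$. If $p\mid 6q$, then one of (a), (b), (c) shows that $N_u/b_l$ is the square of a unit of $\z_p$ for some $l$. If $p\nmid 6q$, then $p$ divides at most one of $b_1,b_2,b_3$, and Lemma~\ref{lemwatson}(iii) applies. In either case $N_u=b_1z_1^2+b_2z_2^2+b_3z_3^2$ with $z_1,z_2,z_3\in\z_p$, and hence
$$
\beta(n_0+Au)=AN_u=Q(r_1z_1,r_2z_2,r_3z_3).
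$$
By Lemma~\ref{lemlocal}, the integer $n_0+Au$ is locally represented by $f$.
\end{proof}

\begin{lem}\label{lemupper}
If $m\ge 22\kappa+2$, then at most $10h(q)$ elements of $S$ are represented by $f$.
\end{lem}

\begin{proof}
Suppose that $f(\bx)=n_0+Au\in S$ with $\bx\in\z^3$, and put $y_i=cx_i-d$. By \eqref{eqsquare} and \eqref{eqbeta} we have $Q(\by)=AN_u$, so $y_i\in Y_i$ by Lemma~\ref{lemwatson}(ii). The hypothesis gives $11\kappa\mu\le\mu(m-2)/2=c^2$, and therefore
$$
\sum_{i=1}^3a_i(y_i^2-\alpha_i^2)=\mu Au<11\kappa\mu Aq\le c^2Aq.
$$
Every summand is nonnegative by the choice of $\alpha_i$, so each is less than $c^2Aq$. By \eqref{eqAq},
$$
y_i^2-\alpha_i^2<q_i(cr_i)^2\qquad(i=1,2,3).
$$
Apply Lemma~\ref{lemcount} to $q_i$ and $Y_i$, with $L=cr_i$. At most one of the pairwise coprime integers $q_i$ equals $5$, so the number of possible vectors $\by$ is at most
$$
2\cdot 2\cdot\tfrac52\cdot h(q_1)h(q_2)h(q_3)=10h(q).
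$$
Since $\by$ determines $f(\bx)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Write the given regular form as $ef$, where $e$ is a positive integer and $f$ is primitive. If $f$ locally represents $n\ge 0$, then $ef$ locally represents $en$, hence represents it, and so $f$ represents $n$. Thus $f$ is regular. By Lemma~\ref{lemlower}, it represents at least $11h(q)$ elements of $S$. By Lemma~\ref{lemupper}, this is impossible if $m\ge 22\kappa+2$. Hence $m\le 22\kappa+1$.
\end{proof}

\end{document}
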